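# Odd and even major indices and all irreducible characters of Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenti and Sentinelli computed the generating functions of the odd and even major indices of the classical Weyl groups, twisted by one-dimensional characters. We compute them, with a separate variable for each position, for every irreducible character of $S_n$, $B_n$ and $D_n$, including the split characters of $D_n$. We obtain product formulas for characters of unbounded degree. In types $A$ and $B$ we determine exactly which irreducible characters give a product formula for the multivariate odd statistics. For descents we prove a uniform formula for all finite Coxeter groups.

## 1. Introduction

Let $n\ge2$, let $J\subseteq[n-1]$ contain no two consecutive integers, and put $m=|J|$. Cut $[n]$ into *blocks*: the *dominoes* $\{j,j+1\}$ for $j\in J$, and the remaining *singletons*. For a signed permutation $w\in B_n$ put
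$$f(w)=\prod_{j\in J:\ w(j)>w(j+1)}t_j\prod_{i:\ w(i)<0}z_i,\qquad |w|_n=[w(1),\dots,w(n-1),|w(n)|].$$
For a character $\chi$ of the relevant group, define
$$F^A_\chi=\sum_{w\in S_n}\chi(w)f(w),\qquad F^B_\chi=\sum_{w\in B_n}\chi(w)f(w),\qquad F^D_\chi=\sum_{w\in D_n}\chi(w)f(|w|_n).$$

The statistics of Brenti and Sentinelli [BS] come from two specializations.

* **Odd.** Let $J$ consist of the odd positions. Put $t_{2i-1}=yx^{2i}$, $z_{2i-1}=xz$ and $z_{2i}=1$. Then $f=x^{\mathrm{ofmaj}}y^{\mathrm{odes}}z^{\mathrm{oneg}}$.
* **Even.** Let $J$ consist of the even positions. Put $t_{2i}=yx^{2i}$, $z_{2i}=xz$, $z_1=y$ and all other $z_i=1$. Then $f=x^{\mathrm{efmaj}}y^{\mathrm{edes}}z^{\mathrm{eneg}}$.

On $S_n$ the exponents of $x$ are $2\,\mathrm{omaj}$ and $2\,\mathrm{emaj}$. In $f(|w|_n)$ they are $\mathrm{oDmaj}$ and $\mathrm{eDmaj}$.

### Previous results

The main result of [BS] is that these specializations factor explicitly when $\chi$ is one-dimensional. This covers two characters of $S_n$, four of $B_n$ and two of $D_n$. To my knowledge it is the best previous result on these sums. The related twisted identities for the ordinary and flag major indices [AGR, BC, ELL, EFL] also concern one-dimensional characters.

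Knowing the sums for all irreducible characters is equivalent to knowing the distribution on every conjugacy class. Gessel and Reutenauer [GR] and Poirier [Po] encode descent sets on classes of $S_n$ and $B_n$ by higher Lie characters. This gives another possible starting point in types $A$ and $B$, but I know of no evaluation of the sums above from it. It does not cover type $D$, because $f(|w|_n)$ is not determined by the descents and signs of $w$: compare $[-3,1,-2]$ and $[-3,2,-1]$. Recently Rozenfeld [Ro] evaluated the flag major index generating function on conjugacy classes at one root of unity.

### What is new

* Theorems 2 and 3 remove the hypothesis that $\chi$ is one-dimensional, in all three types, for every $J$ and with independent variables.
* Theorem 1 does this for descents in every finite Coxeter group.
* Corollary 4 gives new product formulas, and Theorem 5 classifies them in types $A$ and $B$.

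We do not treat the additional length parameter in [BS, Theorem 3.1].

The main tool is cancellation under conjugation by commuting reflections. It replaces the involution of Wachs [Wa] used in [BS], which multiplies on one side and so depends on $\chi$ being one-dimensional. Cancellation under conjugation, by a Coxeter element, is also the method of [Ro].

## 2. Results

We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. Symmetric function notation follows [M].

### Finite Coxeter groups

Let $(W,S)$ be a finite Coxeter system, and let $D(w)$ be the right descent set. For a set $K\subseteq S$ of pairwise commuting generators put
$$\eta_K(w)=(-1)^{|D(w)\cap K|},\qquad N_K=\{w\in W: wKw^{-1}=K\}.$$
By Lemma 6 below, $\eta_K$ restricts to a linear character of $N_K$. Let $\rho_K=\operatorname{Ind}_{N_K}^W\eta_K$.

**Theorem 1.** *If $J\subseteq S$ consists of pairwise commuting generators, then for every class function $\chi$,*
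$$\sum_{w\in W}\chi(w)\prod_{s\in D(w)\cap J}t_s=2^{-|J|}\sum_{K\subseteq J}|N_K|\,\langle\chi,\rho_K\rangle\prod_{s\in K}(1-t_s)\prod_{s\in J\setminus K}(1+t_s).$$

The group $N_K$ is the centralizer of the involution $\prod_{s\in K}s$, and $\rho_K$ is the character that Kottwitz [K] attaches to its conjugacy class $\mathcal C_K$. Kottwitz's conjecture, now proved for all finite $W$ (see [GH]), states that $\langle\chi_\Gamma,\rho_K\rangle=|\Gamma\cap\mathcal C_K|$ for the character $\chi_\Gamma$ of any Kazhdan–Lusztig left cell $\Gamma$. So for cell characters the multiplicities in Theorem 1 count involutions in the cell. We do not use this below.

### Type A

For $\lambda\vdash n$ put $k(\lambda)=\lambda_2+\lambda_4+\cdots$. Thus $\lambda$ has $n-2k(\lambda)$ columns of odd length. Define
$$C_k=2^{k-m}\,k!\,(n-2k)!,\qquad E_k=\sum_{K\subseteq J,\ |K|=k}\ \prod_{j\in K}(1-t_j)\prod_{j\in J\setminus K}(1+t_j).$$

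**Theorem 2.** *For every $\lambda\vdash n$, with $k=k(\lambda)$, we have $F^A_{\chi^\lambda}=C_kE_k$.*

In particular, the twisted odd descent polynomial factors for every irreducible character. With $m=\lfloor n/2\rfloor$,
$$\sum_{w\in S_n}\chi^\lambda(w)\,y^{\mathrm{odes}(w)}=C_k\binom mk(1-y)^k(1+y)^{m-k}.$$

### Types B and D

Write $w(i)=\delta_i\pi(i)$ with $\pi\in S_n$ and $\delta_i=\pm1$. We use the standard description of the characters ([M, I, Appendix B], [GP, §§5.5, 5.6, 10.4]). The irreducible characters $\chi^{\lambda,\mu}$ of $B_n$ are determined by
$$\sum_{|\lambda|+|\mu|=n}\chi^{\lambda,\mu}(w)s_\lambda(X)s_\mu(Y)=\prod_{C\text{ cycle of }\pi}\Big(p_{|C|}(X)+p_{|C|}(Y)\prod_{i\in C}\delta_i\Big).\tag{1}$$
They satisfy $\chi^{\mu,\lambda}=(-1)^{\mathrm{neg}}\chi^{\lambda,\mu}$.

The irreducible characters of $D_n$ are the restrictions of the $\chi^{\lambda,\mu}$ with $\lambda\ne\mu$, and the split characters $\chi^{\lambda,\pm}=\frac12(\chi^{\lambda,\lambda}\pm\Delta^\lambda)$ with $\lambda\vdash n/2$. Here
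$$\Delta^\lambda(\gamma\pi\gamma^{-1})=(-1)^{\mathrm{neg}(\gamma)}\,2^{\ell(\rho)}\chi^\lambda(\rho)\tag{2}$$
for $\gamma\in B_n$ and $\pi\in S_n$ of cycle type $2\rho$. On all other elements of $B_n$ we have $\Delta^\lambda=0$.

Our formulas apply a linear map, independent of $J$ and of the variables, to a product with one factor per block.

**The products.** Take noncommuting letters $\mathbf a,\mathbf b$ of length 1 and $\mathbf c,\mathbf d,\mathbf e,\boldsymbol\theta$ of length 2. Put $P=\mathbf a+\mathbf b$ and $M=\mathbf a-\mathbf b$. Let $Q^B$ be the product, from left to right, of the following factors. A singleton $\{i\}$ has factor $P+z_iM$. A domino $\{j,j+1\}$ has factor
$$\begin{aligned}Q_j={}&\tfrac{1+t_j}{2}\,(P^2+z_jz_{j+1}M^2)+t_jz_{j+1}PM+z_jMP\\&+(1-t_j)\big(\mathbf c+\mathbf d+\mathbf e-z_jz_{j+1}(\mathbf c+\mathbf d-\mathbf e)\big).\end{aligned}$$
Define $Q^D$ by changing only the last factor. It becomes $2\mathbf a$ if $n-1\notin J$, and otherwise it becomes
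$$\big((1+t_{n-1})P+2z_{n-1}M\big)\mathbf a+(1-t_{n-1})(2\mathbf c+\mathbf e-\boldsymbol\theta).$$

**The linear maps.** Put
$$H(i,j,k,k',l)=h_i(X)\,h_j(Y)\,h_k[e_2(X)]\,h_{k'}[e_2(Y)]\sum_{\nu\vdash l}s_\nu(X)s_\nu(Y),$$
$$H^*(i,j,k,k',l)=[i=j]\,[k=k']\,(-1)^l\,h_i\,h_k[e_2]\sum_{\nu\vdash l}s_\nu .$$
Both are zero if an argument is negative.

Let $u$ be a word without $\boldsymbol\theta$ in which $\mathbf a,\mathbf b,\mathbf c,\mathbf d,\mathbf e$ occur $i,j,k,k',l$ times. Put $u!=i!\,j!\,k!\,k'!\,l!$ and
$$\Phi(u)=u!\,H(i,j,k,k',l),\qquad \Psi(u)=u!\,H^*(i,j,k,k',l).\tag{3}$$

Words ending in $\boldsymbol\theta$ occur only in type $D$ with $n-1\in J$. Give a pair consisting of an $\mathbf a$ and a $\mathbf b$ in $u$ the value $+1$ if the $\mathbf a$ comes first, and $-1$ otherwise. Let $\iota$ be the average over all such pairs, with $\iota=0$ if there are none. For $r,r'\ge1$ set
$$\kappa_{0,0}=0,\qquad\kappa_{r,0}=1,\qquad\kappa_{0,r'}=-1,\qquad\kappa_{r,r'}=\iota.$$
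Let $p^*_{v,v'}$ be $p_{v/2}\,p_{v'/2}$ if $v,v'$ are both even, and $p_{(v+v')/2}$ if both are odd. Define the finite sums
$$\Phi(u\boldsymbol\theta)=u!\sum_{g\ge1}\ \sum_{r,r'\ge0}\kappa_{r,r'}\,p_{g+r}(X)\,p_{g+r'}(Y)\,H(i-r,\,j-r',\,k,k',\,l+1-g),\tag{4}$$
$$\Psi(u\boldsymbol\theta)=u!\,\iota\sum_{g\ge1}\sum_{\substack{r,r'\ge1\\ r+r'\text{ even}}}(-1)^g\,p^*_{g+r,\,g+r'}\,H^*\big(i-\tfrac{r+r'}2,\,j-\tfrac{r+r'}2,\,k,k',\,l+1-g\big).\tag{5}$$

Extend $\Phi$ and $\Psi$ linearly. Let $\Phi_{\lambda,\mu}$ be the coefficient of $s_\lambda(X)s_\mu(Y)$ in $\Phi$, and let $\Psi_\lambda$ be the coefficient of $s_\lambda$ in $\Psi$.

**Theorem 3.** *For all irreducible characters of $B_n$ and $D_n$,*
$$F^B_{\chi^{\lambda,\mu}}=\Phi_{\lambda,\mu}(Q^B),\qquad F^D_{\chi^{\lambda,\mu}}=\tfrac12(\Phi_{\lambda,\mu}+\Phi_{\mu,\lambda})(Q^D),\qquad F^D_{\chi^{\lambda,\pm}}=\tfrac12(\Phi_{\lambda,\lambda}\pm\Psi_\lambda)(Q^D).$$

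For example, $\Phi(\mathbf a\boldsymbol\theta)=p_2(X)p_1(Y)$ and $\Phi(\mathbf b\boldsymbol\theta)=-p_1(X)p_2(Y)$. For the reflection character $\chi^{(2),(1)}$ of $D_3$ and $J=\{2\}$, the theorem gives $(1+z_1)(1+t_2-2z_2)+(1-z_1)(3+t_2)$.

### Product formulas

Both specializations of [BS] satisfy
$$z_{j+1}=1\quad\text{for all } j\in J.\tag{$*$}$$

**Corollary 4.** *Assume $(*)$. In (a)–(c) let $\lambda\vdash n$ and $k=k(\lambda)$, and let $i$ range over the singletons.*

*(a)* $\displaystyle F^B_{\chi^{\varnothing,\lambda}}=C_k\binom mk\prod_i(1-z_i)\prod_{j\in J}(1-z_j)(1-t_j)$.

*(b) $F^B_{\chi^{\lambda,\varnothing}}$ is the coefficient of $\xi^k$ in*
$$C_k\prod_i(1+z_i)\prod_{j\in J}\big(1+3z_j+3t_j+z_jt_j+\xi(1-z_j)(1-t_j)\big).$$

*(c) $F^D_{\chi^{\lambda,\varnothing}}$ is given by (b) with the factor of the last block replaced by $1$ if $n-1\notin J$, and by $1+2z_{n-1}+t_{n-1}+\xi(1-t_{n-1})$ otherwise.*

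*(d) Let all $z_i=1$ and put $l=|\mu|$. Then $F^B_{\chi^{\lambda,\mu}}=2^{n-m}\,l!\,(n-2l)!\,E_l$ if $\lambda/\mu$ is a horizontal strip, and $F^B_{\chi^{\lambda,\mu}}=0$ otherwise.*

The cases $\lambda=(n)$ and $\lambda=(1^n)$ of (a)–(c) give all the character-twisted formulas of [BS] for $B_n$ and $D_n$. (In the even formula of Theorem 4.2 of the arXiv version, $yx^n$ should read $yx^{n-1}$.) For every $\lambda\vdash n$, with $m=\lfloor n/2\rfloor$, part (a) gives
$$\sum_{w\in B_n}\chi^{\varnothing,\lambda}(w)\,x^{\mathrm{ofmaj}(w)}y^{\mathrm{odes}(w)}z^{\mathrm{oneg}(w)}=C_k\binom mk(1-xz)^{\lceil n/2\rceil}\prod_{i=1}^m(1-yx^{2i}).$$

Call a polynomial a *block product* if it is a product of polynomials each involving the variables of only one block.

**Theorem 5.** *Suppose $m=\lfloor n/2\rfloor\ge2$, as for the odd statistics with $n\ge4$. Assume $(*)$ and keep all other variables independent.*

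1. *$F^A_{\chi^\lambda}$ is a block product if and only if $\lambda=(n)$ or $\lambda$ has at most one odd column.*
2. *$F^B_{\chi^{\lambda,\mu}}$ is a block product if and only if either $\lambda=\varnothing$, or $\mu=\varnothing$ and $\lambda$ is as in part 1.*

## 3. Proofs of Theorems 1 and 2

Fix a set $K\subseteq S$ of pairwise commuting generators. For $I\subseteq K$ put $v_I=\prod_{s\in I}s$. For $w\in W$ put $U(w)=K\setminus wKw^{-1}$.

**Lemma 6.** *The function $\eta_K$ restricts to a linear character of $N_K$. For all $w\in W$ and $U\subseteq K$,*
$$2^{-|K|}\sum_{I\subseteq K}(-1)^{|I\cap U|}\,\eta_K(v_Iwv_I)=[U(w)=U]\,\eta_K(w).$$

*Proof.* The simple roots $\alpha_s$, $s\in K$, are mutually orthogonal, and $\eta_K(w)$ is the product of the signs of the roots $w\alpha_s$. The group $N_K$ acts on $\{\pm\alpha_s:s\in K\}$ by signed permutations. This proves the first claim.

Multiplying $w$ on the right by $v_I$ negates $|I|$ of the roots $w\alpha_s$ and leaves the set $\{\pm w\alpha_s:s\in K\}$ unchanged. For $s'\in K$, this set contains $\alpha_{s'}$ exactly when $s'\notin U(w)$. The only roots whose sign is changed by $v_I$ are $\pm\alpha_{s'}$ with $s'\in I$. So multiplying next on the left by $v_I$ changes $|I\setminus U(w)|$ signs. Hence
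$$\eta_K(v_Iwv_I)=(-1)^{|I\cap U(w)|}\eta_K(w).$$
Summing over $I$ proves the formula. ∎

*Proof of Theorem 1.* Expand the product using
$$t_s^{[s\in D(w)]}=\tfrac12\big(1+t_s+(1-t_s)\eta_{\{s\}}(w)\big).$$
It remains to evaluate $\sum_w\chi(w)\eta_K(w)$. Since $\chi(v_Iwv_I)=\chi(w)$, Lemma 6 with $U=\varnothing$ gives
$$\sum_{w\in W}\chi(w)\eta_K(w)=\sum_{w\in N_K}\chi(w)\eta_K(w)=|N_K|\,\langle\chi,\rho_K\rangle.\qquad∎$$

We need three classical identities: the cycle index formula, Cauchy's identity and Littlewood's identity [M, I.2, I.4, I.5 Example 7, I.8]. They are
$$\sum_{\sigma\in S_k}\ \prod_{C\text{ cycle of }\sigma}p_{|C|}[G]=k!\,h_k[G],\qquad h_l[p_1(X)p_1(Y)]=\sum_{\nu\vdash l}s_\nu(X)s_\nu(Y),\tag{6}$$
$$h_{n-2k}\,h_k[e_2]=\sum_{\lambda\vdash n,\ k(\lambda)=k}s_\lambda.\tag{7}$$
Since $p_r[e_2]=(p_r^2-p_{2r})/2$, summing (7) over $n$ and $k$ gives
$$\sum_\nu s_\nu=\exp\Big(\sum_{r\text{ odd}}\frac{p_r}r+\sum_{r\text{ even}}\frac{p_{r/2}^2}{r}\Big).\tag{8}$$

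Let $S_2\wr S_k$ permute $k$ dominoes. Let $\eta(\pi)$ be $-1$ raised to the number of dominoes on which $\pi$ reverses order, and let $p_\pi$ be the power sum of the cycle type of $\pi$. An $r$-cycle of dominoes has $2^r$ lifts to the points. Half of them consist of two $r$-cycles and have sign $+1$. The other half are $2r$-cycles and have sign $-1$. Their total is $2^rp_r[e_2]$, so (6) gives
$$\sum_{\pi\in S_2\wr S_k}\eta(\pi)p_\pi=2^kk!\,h_k[e_2].\tag{9}$$

*Proof of Theorem 2.* If $|K|=k$, then $N_K=(S_2\wr S_k)\times S_{n-2k}$ has order $2^kk!(n-2k)!$. By (9), the Frobenius characteristic of $\rho_K$ is $h_k[e_2]h_{n-2k}$. By (7), $\langle\chi^\lambda,\rho_K\rangle=[k(\lambda)=k]$. Now apply Theorem 1. ∎

## 4. Proof of Theorem 3

### Step 1. Words as functions

Put $\eta_j=\operatorname{sgn}(\pi(j+1)-\pi(j))$. Interpret a letter occupying position $i$, or positions $j,j+1$, as a function on $B_n$:
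$$\mathbf a=\frac12,\quad \mathbf b=\frac{\delta_i}2,\quad \mathbf c=\frac{\eta_j}8,\quad \mathbf d=\frac{\eta_j\delta_j\delta_{j+1}}8,\quad \mathbf e=\frac{\eta_j(\delta_{j+1}+\delta_j)}8,\quad \boldsymbol\theta=\frac{\eta_j(\delta_{j+1}-\delta_j)}8.$$
A word of total length $n$ denotes the product of its letters.

Then $P$ and $M$ are the indicators of a positive and a negative entry. Moreover $\mathbf c+\mathbf d\pm\mathbf e=\frac12\eta_j\,[\delta_j=\delta_{j+1}=\pm1]$. For the sign patterns $++$, $--$, $+-$, $-+$, a domino contributes to $f$ the respective factors
$$\tfrac{1+t_j}2+\tfrac{1-t_j}2\eta_j,\qquad z_jz_{j+1}\big(\tfrac{1+t_j}2-\tfrac{1-t_j}2\eta_j\big),\qquad t_jz_{j+1},\qquad z_j.$$
Hence $Q^B(w)=f(w)$. Since $2\mathbf a=1$ and $2\mathbf c+\mathbf e-\boldsymbol\theta=\frac12\eta_j[\delta_j=1]$, we also have $Q^D(w)=f(|w|_n)$.

The function $\frac12(\chi^{\lambda,\mu}+\chi^{\mu,\lambda})$ equals $\chi^{\lambda,\mu}$ on $D_n$ and vanishes elsewhere. So it suffices to prove, for each word $\omega=u$ or $\omega=u\boldsymbol\theta$ of length $n$, that
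$$\sum_{w\in B_n}\omega(w)\sum_{\lambda,\mu}\chi^{\lambda,\mu}(w)s_\lambda(X)s_\mu(Y)=\Phi(\omega),\qquad \sum_{w\in B_n}\omega(w)\sum_\lambda\Delta^\lambda(w)s_\lambda=\Psi(\omega).\tag{10}$$
We call these the *plain* and *split* cases, and prove them together.

### Step 2. Colourings and cancellation

For a colouring $\tau:[n]\to\{X,Y\}$ put $\delta^\tau=\prod_{\tau(i)=Y}\delta_i$. Define a weight as a product over the cycles $C$ of $\pi$.

* In the plain case, $\mathrm{wt}(\pi,\tau)=\prod_Cp_{|C|}(\tau(C))$ if $\pi$ preserves every colour.
* In the split case, $\mathrm{wt}(\pi,\tau)=\prod_Cp_{|C|/2}$ if $\pi$ reverses every colour.

Otherwise the weight is zero.

In both cases the inner sum in (10) equals $\sum_\tau\delta^\tau\,\mathrm{wt}(\pi,\tau)$. In the plain case this is (1).

In the split case, an odd cycle has no alternating colouring. The two alternating colourings of an even cycle $C$ cancel if $\prod_{i\in C}\delta_i=-1$. If all cycles are even with sign product $1$, then $w=\gamma\pi\gamma^{-1}$ for a diagonal sign matrix $\gamma$, and $\delta_i=\gamma_i\gamma_{\pi(i)}$. Every alternating colouring then has $\delta^\tau=\prod_i\gamma_i$. This agrees with (2), because $p_\rho=\sum_\lambda\chi^\lambda(\rho)s_\lambda$.

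Let $K$ be the set of dominoes occupied by the length-two letters of $\omega$. Identify them with adjacent transpositions in $S_n$. Call all other positions *free*.

Call $\tau$ *admissible* if it colours $\mathbf a,\mathbf b,\mathbf c,\mathbf d$ by $X,Y,XX,YY$ respectively, and colours each $\mathbf e$ or $\boldsymbol\theta$ by $XY$ or $YX$. Put $\varepsilon(\tau)=-1$ if $\boldsymbol\theta$ is present and coloured $YX$, and $\varepsilon(\tau)=1$ otherwise. Then
$$\omega(w)=2^{-n-|K|}\,\eta_K(\pi)\sum_{\tau\text{ admissible}}\varepsilon(\tau)\,\delta^\tau.$$
Summing over $\delta$, the left side of (10) becomes
$$2^{-|K|}\sum_{\tau\text{ admissible}}\varepsilon(\tau)\sum_{\pi\in S_n}\eta_K(\pi)\,\mathrm{wt}(\pi,\tau).$$

Let $\tau_0$ be the admissible colouring that gives every $\mathbf e$ and $\boldsymbol\theta$ the colours $XY$. Put $T=\{n-1,n\}$. Let $U=\{T\}$ if $\omega=u\boldsymbol\theta$, and $U=\varnothing$ if $\omega=u$.

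Each admissible colouring equals $\tau_0v_I$ for exactly $2^{k+k'}$ subsets $I\subseteq K$, and its sign is $(-1)^{|I\cap U|}$. Also $\mathrm{wt}(v_I\pi v_I,\tau_0v_I)=\mathrm{wt}(\pi,\tau_0)$. By Lemma 6, the left side of (10) is therefore
$$2^{-k-k'}\sum_{\pi:\ U(\pi)=U}\eta_K(\pi)\,\mathrm{wt}(\pi,\tau_0).\tag{11}$$
Here $U(\pi)$ is the set of dominoes of $K$ that are not images under $\pi$ of dominoes of $K$.

### Step 3. The case $\omega=u$

Now $\pi$ permutes the dominoes of $K$. The sum in (11) factors over the free points, the one-coloured dominoes and the $\mathbf e$-dominoes.

*Plain case.*

* The free points give $i!\,h_i(X)\,j!\,h_j(Y)$.
* By (9), the one-coloured dominoes give $2^{k+k'}k!\,k'!\,h_k[e_2(X)]\,h_{k'}[e_2(Y)]$.
* The $\mathbf e$-dominoes are permuted without reversal, and an $r$-cycle of them has weight $p_r(X)p_r(Y)$. By (6) they give $l!\sum_{\nu\vdash l}s_\nu(X)s_\nu(Y)$.

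*Split case.*

* The free points of the two colours are exchanged, so $i=j$. Their weight is the power sum of $\pi^2$ restricted to the $X$-points. Each element of $S_i$ arises in this way $i!$ times. They give $i!^2\,h_i$.
* Likewise $k=k'$. The sign and weight on the one-coloured dominoes are $\eta(\sigma)$ and $p_\sigma$, where $\sigma\in S_2\wr S_k$ is the restriction of $\pi^2$ to the $\mathbf c$-dominoes. Each $\sigma$ arises $2^kk!$ times. By (9) they give $(2^kk!)^2\,h_k[e_2]$.
* Every $\mathbf e$-domino is reversed, which gives the sign $(-1)^l$. An $r$-cycle of them has weight $p_r$ for odd $r$, and $p_{r/2}^2$ for even $r$. By (8) and the exponential formula, they give $(-1)^l\,l!\sum_{\nu\vdash l}s_\nu$.

In both cases (11) equals the value in (3).

### Step 4. The case $\omega=u\boldsymbol\theta$

Let $\pi$ have nonzero weight and $U(\pi)=\{T\}$. Exactly one domino of $K$ is not sent onto a domino of $K$. Since $T$ is not the image of a domino of $K$, there is a chain of distinct dominoes
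$$T,\ \pi T,\ \dots,\ \pi^{g-1}T\qquad(g\ge1)$$
in $K$ that ends at this exceptional domino. The other dominoes of $K$ are permuted among themselves. Every domino of the chain has two colours, so those after $T$ are $\mathbf e$-dominoes.

Put $q=\pi^g(n-1)$ and $q'=\pi^g(n)$. Starting at $q$, the orbit visits $r\ge0$ free points and then enters $T$. Starting at $q'$, it visits $r'\ge0$ free points and then enters $T$ at its other point. Call these two sequences of free points the *tails*. Since $\pi^gT\ne T$, we have $(r,r')\ne(0,0)$.

Conversely, choose a chain and two disjoint tails, not both empty, consistently with the colours. The colours then determine $\pi$ on their union. On the remaining positions $\pi$ is an arbitrary permutation of the kind summed in Step 3. Every $\pi$ obtained in this way has $U(\pi)=\{T\}$.

There are $l!/(l+1-g)!$ chains. A domino $\{v,v'\}$ contributes $\operatorname{sgn}(v'-v)\operatorname{sgn}(\pi v'-\pi v)$ to $\eta_K(\pi)$. The product of these signs along the chain telescopes to
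$$\operatorname{sgn}(q'-q).$$
Every free point precedes $T$. So this sign is $+1$ if $r'=0$, and $-1$ if $r=0$.

*Plain case.* The tails have colours $X$ and $Y$ respectively, so they can be chosen in $\frac{i!\,j!}{(i-r)!\,(j-r')!}$ ways. If $r,r'\ge1$, all pairs $(q,q')$ of a free $X$-point and a free $Y$-point occur equally often. Thus the average sign is $\kappa_{r,r'}$ in every case.

The chain and tails form two cycles, of total weight $p_{g+r}(X)p_{g+r'}(Y)$. By Step 3, the remaining positions contribute
$$2^{k+k'}(i-r)!\,(j-r')!\,k!\,k'!\,(l+1-g)!\ H(i-r,\,j-r',\,k,k',\,l+1-g).$$
Multiplying these quantities and summing shows that (11) equals (4).

*Split case.* Colours alternate along the tails. The points $q,q'$ have opposite colours, and so do the two points of $T$. Hence $r\equiv r'\pmod 2$, and the tails use $h=(r+r')/2$ free points of each colour. They can be chosen in $\frac{i!\,j!}{(i-h)!\,(j-h)!}$ ways.

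If $g+r$ is even, the chain and tails form two cycles, of lengths $g+r$ and $g+r'$. Otherwise they form one cycle of length $2g+r+r'$. In either case their weight is $p^*_{g+r,g+r'}$.

The terms $(r,0)$ and $(0,r)$ have equal counts and weights and opposite signs, so they cancel. If $r,r'\ge1$, then $q$ has colour $X$ exactly when $g$ is even, so the average sign is $(-1)^g\iota$. Applying Step 3 to the remaining positions shows that (11) equals (5).

This proves (10), and hence Theorem 3. ∎

## 5. Proofs of Corollary 4 and Theorem 5

By (7), a word $u$ without $\boldsymbol\theta$ satisfies
$$\Phi_{\lambda,\mu}(u)=u!\sum_{\nu,\alpha,\beta}c^\lambda_{\nu\alpha}\,c^\mu_{\nu\beta}\ \ge 0.\tag{12}$$
The $c$'s are Littlewood–Richardson coefficients. The sum runs over $\nu\vdash l$, over $\alpha\vdash i+2k$ with $i$ odd columns, and over $\beta\vdash j+2k'$ with $j$ odd columns.

In such words we may let the letters commute. A singleton has factor $(1+z_i)\mathbf a+(1-z_i)\mathbf b$. Under $(*)$, with $R=\frac12(\mathbf b^2-\mathbf a^2)+\mathbf c+\mathbf d$, a domino has factor
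$$Q_j=(1+t_j)\big((1+z_j)\mathbf a^2+(1-z_j)\mathbf{ab}\big)+(1-t_j)\big((1+z_j)\mathbf e+(1-z_j)R\big).\tag{13}$$

*Proof of Corollary 4.* By (12), $\Phi_{\varnothing,\lambda}$ extracts the coefficient of $\mathbf b^{n-2k}\mathbf d^k$ and multiplies it by $k!(n-2k)!$. The map $\Phi_{\lambda,\varnothing}$ does the same with $\mathbf a^{n-2k}\mathbf c^k$. Together with (13), this gives (a) and (b).

By (4), both maps vanish on words ending in $\boldsymbol\theta$. Every other word of $Q^D$ contains $\mathbf a$, $\mathbf c$ or $\mathbf e$, so $\Phi_{\varnothing,\lambda}(Q^D)=0$. Computing $\frac12\Phi_{\lambda,\varnothing}(Q^D)$ gives (c).

If all $z_i=1$, then
$$Q^B=2^{n-m}\,\mathbf a^{n-2m}\prod_{j\in J}\big((1+t_j)\mathbf a^2+(1-t_j)\mathbf e\big).$$
Part (d) follows from (12) and Pieri's rule. ∎

*Proof of Theorem 5.* Choose a basis for the polynomials in the variables of each block, and expand in products of these basis elements. The coefficients of a nonzero block product are products of one number per block. In particular, its support is a Cartesian product.

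In the bases $1\pm t_j$, the support of $E_k$ consists of the $k$-subsets of $J$. This is a Cartesian product only for $k\in\{0,m\}$, and then $E_k$ is a block product. This proves part 1.

The same argument, applied to Corollary 4(b), proves part 2 when $\mu=\varnothing$. Corollary 4(a) handles $\lambda=\varnothing$.

Suppose now that $\lambda$ and $\mu$ are nonempty and that $F^B_{\chi^{\lambda,\mu}}$ is a block product. Use the bases in (13). A coefficient is obtained by choosing one of $\mathbf a^2,\mathbf{ab},\mathbf e,R$ for each domino, choosing $\mathbf a$ or $\mathbf b$ for the singleton if $n$ is odd, and applying $\Phi_{\lambda,\mu}$ to the product.

We claim that for each $l\in\{0,1\}$ some choice with exactly $l$ letters $\mathbf e$ has a nonzero coefficient. Among the partitions obtained by deleting $l$ boxes from $\lambda$, let $\alpha$ have the largest number $i$ of odd columns. Let $\beta$ be obtained by deleting $l$ boxes from $\mu$, and let it have $j$ odd columns. Then $i+j\equiv n\pmod 2$ and $i+j+2l\le n$. Choose as follows:

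* $\mathbf e$ for $l$ dominoes, and $\mathbf a^2$ for $\lfloor i/2\rfloor$ dominoes;
* $\mathbf{ab}$ for one domino, if $i$ and $j$ are both odd;
* if $n$ is odd, $\mathbf a$ or $\mathbf b$ for the singleton, according as $i$ or $j$ is odd;
* $R$ for all remaining dominoes.

A monomial that uses the negative term of some $R$ has more than $i$ letters $\mathbf a$. It contributes zero, by (12) and the maximality of $i$. All other contributions are nonnegative, and that of $\mathbf a^i\mathbf b^j\mathbf c^{k(\alpha)}\mathbf d^{k(\beta)}\mathbf e^l$ is positive. This proves the claim.

The support is a Cartesian product and is symmetric in the dominoes. So each domino ranges over the same set $\Sigma\subseteq\{\mathbf a^2,\mathbf{ab},\mathbf e,R\}$. By the claim, $\mathbf e\in\Sigma$ and $\Sigma\ne\{\mathbf e\}$.

Replacing one $\mathbf e$ by $\mathbf a^2$ or $R$ changes the parity of the degree in $Y$, which must equal $|\mu|$. Hence $\Sigma=\{\mathbf{ab},\mathbf e\}$. Choosing $\mathbf{ab}$ for every domino and using (12) shows that $\lambda=(i)$ and $\mu=(j)$ for some $i,j\ge m\ge2$.

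Now fix the choice at the singleton, if there is one. Choose $\mathbf e$ for $l$ dominoes and $\mathbf{ab}$ for the others. By (12), the coefficient is $A_l=(i-l)!\,(j-l)!\,l!$. A block product must satisfy $A_0A_2=A_1^2$. However,
$$\frac{A_0A_2}{A_1^2}=\frac{2ij}{(i-1)(j-1)}>1.$$
This contradiction completes the proof. ∎
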